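\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\hc}{\mathbf{H}^2_{\mathbb{C}}}
\newcommand{\chc}{\overline{\mathbf{H}^2_{\mathbb{C}}}}

\begin{document}

\title{Chain links at infinity: a proof with two cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Xie and Xu proved that the 3-manifold at infinity of the even subgroup of the complex hyperbolic triangle group $\Delta_{4,\infty,\infty;\infty}$ is the complement of the chain link $8^4_1$. We give a short proof by hand. In suitable coordinates, each side of a Dirichlet domain is described by a round disk in one complex variable. The Clifford torus then cuts the manifold into two ideal cubes, and their gluing is the one given by the alternating diagram of $8^4_1$. With prisms in place of cubes, the same proof covers $\Delta_{p,\infty,\infty;\infty}$ for $3\leq p\leq 9$.
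\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A discrete group $G<\mathbf{PU}(2,1)$ acts on the sphere $S^3=\partial\hc$. If it acts freely on its discontinuity region $\Omega$, then $\Omega/G$ is called the \emph{3-manifold at infinity} of $G$, and is said to have a \emph{spherical CR uniformization}. Hyperbolic examples include the complements of the Whitehead link \cite{Sch01,PW} and of the figure-eight knot \cite{DF}. They come from complex hyperbolic triangle groups, whose study goes back to Goldman and Parker \cite{GP} and is surveyed in \cite{Sch02}.

For $p\geq3$, the group $\Delta_{p,\infty,\infty;\infty}$ is generated by three complex reflections $I_1,I_2,I_3$ of order two, subject to two conditions:
\begin{itemize}
\item the mirrors of $I_2$ and $I_3$ meet at angle $\pi/p$;
\item $I_1I_2$, $I_1I_3$ and $I_1I_3I_2I_3$ are parabolic.
\end{itemize}
For $p=4$, the first condition is equivalent to $I_2I_3$ having order four.

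Let $C_p$ be the alternating chain link with $p$ components. Ma and Xie \cite{MX} showed that the manifold at infinity of the even subgroup is $S^3-C_3$ when $p=3$. Ma, Xie and Xu \cite{MXX} obtained $S^3-C_4$ when $p=4$, and conjectured the answer $S^3-C_p$ for $3\leq p\leq9$. Our aim is a proof in which the link can be read off from the group.

\subsection{Main result of the paper}
We give a new proof of the following theorem.

\begin{thm}[Ma--Xie--Xu \cite{MXX}]\label{thm:four}
The 3-manifold at infinity of the even subgroup $\langle I_1I_2,I_2I_3\rangle$ of $\Delta_{4,\infty,\infty;\infty}$ is homeomorphic to the four-cusped hyperbolic manifold $S^3-8^4_1$.
\end{thm}

The value of $p$ enters the argument only through the inequality $\sin(\pi/p)>1/3$, so we prove the general statement.

\begin{thm}\label{thm:main}
For $3\leq p\leq9$, the group $\Gamma=\Delta_{p,\infty,\infty;\infty}$ is discrete, and the 3-manifold at infinity of its even subgroup $\Sigma$ is homeomorphic to $S^3-C_p$.
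\end{thm}

The proof in \cite{MXX} uses a Ford domain whose ideal boundary is a handlebody of infinite genus. Explicit ruled disks help to cut a ball out of it, and the resulting presentation of the fundamental group is matched with the link group by computer. That paper also considers the Dirichlet domain centered at the fixed point of $I_2I_3$, but sets it aside because its topology appears hard to determine.

We use this Dirichlet domain, in coordinates where it is easy to describe. On the ball $|z|^2+|w|^2<2$, the group for $p=4$ is generated by
\[
I_1(z,w)=\Big(\frac{4-3z}{3-2z},\frac{w}{3-2z}\Big),\qquad I_2(z,w)=(w,z),\qquad I_3(z,w)=(-iw,iz).
\]
The domain is obtained by requiring each of $z$ and $w$ to avoid four disjoint round disks. The torus $|z|=|w|=1$ cuts its ideal boundary into eight ideal cubes, two of which form a fundamental domain for $\Sigma$. Their faces are glued by rotations through one edge, exactly as in the classical decomposition of an alternating link complement. We need no Poincar\'e polyhedron theorem, no auxiliary disks, no fundamental group and no computer. Apart from basic facts on $\hc$ and invariance of domain, that decomposition (Theorem \ref{thm:gear}) is the only result we quote.

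Several ingredients have earlier sources. The Clifford torus, and the reduction of a Dirichlet domain to hyperbolic disks, appear for ideal triangle groups in \cite{GP}. Dirichlet domains centered at elliptic fixed points are used in \cite{DF,PWX}. Xu and Zhang \cite{XZ} observed that the fixed point of $I_1I_2$ lies on a distinguished torus of $I_2I_3$, which is our torus $|z|=|w|=1$; they apply this to Ford domains. Our discreteness argument is Klein's ping-pong, which is also the basis of the recent short proof of the Goldman--Parker conjecture \cite{GoPr}. The decomposition of $S^3-C_p$ into two drums is due to Thurston \cite[Section 6.8]{Th}.

The most recent related work is the preprint of Quijas-Aceves \cite{QA} on spherical CR uniformizations of seven links, which appears to treat the same range of $p$. Only excerpts of it were available to us. We therefore claim no priority for the statement of Theorem \ref{thm:main}, and we have not been able to compare the two proofs.

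\medskip
\textbf{Outline of the paper}: Section \ref{sec:background} fixes notation and describes $S^3-C_p$ as a union of two drums. Section \ref{sec:dirichlet} gives the normal form of $\Gamma$ and its Dirichlet domain. Section \ref{sec:drum} finds a drum in the ideal boundary of this domain, and Section \ref{sec:manifold} proves both theorems. Section \ref{sec:range} explains the bound $p\leq9$.

\section{Background}\label{sec:background}

Throughout, $\zeta=e^{2\pi i/p}$, and $\zeta^s=e^{2\pi is/p}$ for real $s$. A reference for the next two subsections is \cite{Go}.

\subsection{The complex hyperbolic plane}
Give $\mathbb C^3$ the Hermitian form
\[
\langle Z,W\rangle=Z_1\overline{W_1}+Z_2\overline{W_2}-2Z_3\overline{W_3}.
\]
A point $x=(z,w)$ has the lift $\mathbf x=(z,w,1)$. Thus $\hc$ is the ball $|z|^2+|w|^2<2$, with center $o=(0,0)$ and boundary $S^3$. Elements of $\mathbf{PU}(2,1)$ act on vectors through unitary lifts, whose choice will not matter.

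The \emph{limit set} $\Lambda\subset S^3$ of a discrete group is the set of accumulation points of the orbit of $o$. It contains all parabolic fixed points, and it does not change on passing to a subgroup of finite index. The group acts properly discontinuously on the \emph{discontinuity region} $\Omega=S^3-\Lambda$.

\subsection{Complex reflections}
A vector $n$ with $\langle n,n\rangle=2$ defines the complex reflection
\begin{equation}\label{eq:reflection}
Z\longmapsto -Z+\langle Z,n\rangle n .
\end{equation}
Its mirror is the complex line $n^\perp$, and $n$ is its \emph{polar vector}. Consider two distinct mirrors with polar vectors $n$ and $m$. They meet at angle $\theta$ if and only if $|\langle n,m\rangle|=2\cos\theta<2$. The product of the two reflections is parabolic if and only if $|\langle n,m\rangle|=2$. In that case its fixed point is the common ideal point of the mirrors.

\subsection{Chain links}
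Arrange $p$ circles in a ring in the plane, each overlapping its two neighbors slightly, and make the crossings alternate. This is a diagram of $C_p$; the two ways to alternate give mirror images, with homeomorphic complements. The link $C_4$ is $8^4_1$, shown in Figure \ref{fig:chain}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \a in {0,90,180,270}{
 \begin{scope}[rotate=\a]
  \draw[thick] (1,1) ++(154:1.2) arc (154:229:1.2);
  \draw[thick] (1,1) ++(244:1.2) arc (244:499:1.2);
 \end{scope}}
\begin{scope}[xshift=6.5cm]
 \fill[gray!25] (-2,-2) rectangle (2,2);
 \fill[white] (-0.75,-0.75) rectangle (0.75,0.75);
 \draw[thick] (-2,-2) rectangle (2,2);
 \draw[thick] (-0.75,-0.75) rectangle (0.75,0.75);
 \foreach \a in {0,90,180,270}{
  \draw[thick,rotate=\a] (0.75,0.75)--(2,2);
  \node at (\a:1.38) {\Large$\circlearrowright$};}
 \node at (0,0) {\Large$\circlearrowleft$};
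 \node at (2.6,0) {\Large$\circlearrowleft$};
\end{scope}
\end{tikzpicture}
\caption{The link $C_4=8^4_1$, and the cube obtained by collapsing the bigons of its diagram. The arrows give the gluing rotations.}
\label{fig:chain}
\end{figure}

The following decomposition is due to Thurston and Menasco \cite{Me}; see \cite[Theorem 11.6]{Pu}.

\begin{thm}\label{thm:gear}
Let $L$ be a link with a connected, reduced, alternating diagram. Draw the diagram as a 4-valent graph on the boundary of a 3-ball, delete the vertices, and color the regions as a checkerboard. Take two copies of this ideal polyhedron. Glue each region of the first to the same region of the second by a rotation through one edge, clockwise for black regions and counterclockwise for white ones.

The result is homeomorphic to $S^3-L$. The edges are identified in fours and become the crossing arcs, that is, the vertical arcs joining the two strands at each crossing. The faces around a crossing arc are the four regions at that crossing.
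\end{thm}

The two polyhedra are the parts of $S^3-L$ above and below the diagram. Exchanging them reverses every rotation, so it does not matter which color is called black.

Let the \emph{drum} $\mathcal P$ be the cylinder $\{(v,t)\in\mathbb C\times[0,1]:|v|\leq1\}$ with the $2p$ vertices $(\zeta^j,0)$ and $(\zeta^j,1)$ removed. It is an ideal $p$-gonal prism. Its faces are the bottom $E_0=\{t=0\}$, the top $E_1=\{t=1\}$, and the squares
\[
Q_j=\{(\zeta^{j+s},t)\in\mathcal P:0\leq s,t\leq1\},\qquad j\in\mathbb Z/p .
\]

\begin{lem}\label{lem:chain}
The manifold $S^3-C_p$ is obtained from two copies $\mathcal P_+$, $\mathcal P_-$ of the drum by the gluings
\begin{equation}\label{eq:gear}
(v,0)_+\sim(\bar\zeta v,0)_-,\qquad (v,1)_+\sim(\zeta v,1)_-,\qquad (\zeta^{j+s},t)_+\sim(\zeta^{j+t},1-s)_- .
\end{equation}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:gear}. The black regions are $p$ quadrilaterals, and the white regions are $p$ bigons and two $p$-gons.

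In $S^3-C_p$, each bigon is a strip bounded by the two crossing arcs of one clasp. These strips are disjoint. Each has a neighborhood $(0,1)\times D^2$ in which it is the product of $(0,1)$ with a segment, so collapsing the segments to points does not change the manifold. The collapse turns each bigon into an edge and each polyhedron into $\mathcal P$. The gluing along a collapsed bigon can be omitted, because it is the composite of the other three gluings around either of its crossing arcs.

The remaining gluings turn the squares clockwise and the two ends counterclockwise, as seen from outside. These are the maps \eqref{eq:gear}.
\end{proof}

\section{The Dirichlet domain of \texorpdfstring{$\Delta_{p,\infty,\infty;\infty}$}{the triangle group}}\label{sec:dirichlet}

\subsection{A normal form for the group}
Put
\[
B(z,w)=(\zeta z,\bar\zeta w),\qquad R_j(z,w)=(\zeta^{-j}w,\zeta^jz).
\]
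The map $R_j$ is the reflection with mirror $w=\zeta^jz$ and polar vector $(1,-\zeta^j,0)$, and $R_{j-1}R_j=B$ for every $j$. The maps $B^j$ and $R_j$ form a dihedral group $K$ of order $2p$.

\begin{prop}\label{prop:normal}
Let $p\geq3$. Up to conjugation by an isometry, possibly antiholomorphic, the generators of $\Gamma=\Delta_{p,\infty,\infty;\infty}$ are
\[
I_1(z,w)=\Big(\frac{4-3z}{3-2z},\frac{w}{3-2z}\Big),\qquad I_2=R_0,\qquad I_3=R_1 .
\]
Every point of the finite set $X=\{(\zeta^j,\zeta^l):j,l\in\mathbb Z\}$ is a parabolic fixed point of $\Gamma$.
\end{prop}

\begin{proof}
The mirrors of $R_0$ and $R_1$ meet at angle $\pi/p$, so we may assume $I_2=R_0$ and $I_3=R_1$. Then $I_3I_2I_3=R_2$. If $I_1$ has polar vector $(a,b,c)$, the three parabolicity conditions read
\[
|a-b|=|a-\bar\zeta b|=|a-\bar\zeta^2b|=2 .
\]
If $b\neq0$, the only point equidistant from $b,\bar\zeta b,\bar\zeta^2b$ is $0$. Hence $ab=0$.

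The isometries $(z,w)\mapsto(\bar w,\bar z)$ and $(z,w)\mapsto e^{i\theta}(z,w)$ commute with $K$. Using the first, we may assume $b=0$, so that $|a|=2$ and $|c|=1$. Using the second, we may take the polar vector to be $(2,0,1)$. Now \eqref{eq:reflection} gives
\begin{equation}\label{eq:I1}
I_1\mathbf x=(3z-4,\,-w,\,2z-3),
\end{equation}
which is the stated map. Its mirror is $z=1$.

Since $\langle(2,0,1),(1,-\zeta^j,0)\rangle=2$, the product $I_1R_j$ is parabolic for every $j$, with fixed point $(1,\zeta^j)$. The images of these points under powers of $B$ make up $X$.
\end{proof}

In particular, the hidden parabolic elements noticed in \cite{MXX} are among the products $I_1R_j$.

\subsection{The Dirichlet domain}
Assume from now on that $3\leq p\leq9$. Define subsets of $\chc$ by
\[
U=\{|3-2z|<1\},\qquad \mathcal B=\{|3-2z|=1\},\qquad V=U\cup\mathcal B .
\]
By \eqref{eq:I1}, we have $|\langle\mathbf x,I_1\mathbf o\rangle|=|3-2z|\,|\langle\mathbf x,\mathbf o\rangle|$. Therefore
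\begin{equation}\label{eq:U}
x\in U\iff|\langle\mathbf x,I_1\mathbf o\rangle|<|\langle\mathbf x,\mathbf o\rangle| .
\end{equation}
So $\mathcal B$ is the bisector of $o$ and $I_1o$. The Dirichlet domain we use is $D=\chc-KU$.

The set $V$ is given by $z\in\mathbb D$, where $\mathbb D$ is the closed disk with center $3/2$ and radius $1/2$; see Figure \ref{fig:disks}. We need two facts about this disk:
\begin{equation}\label{eq:disk}
\text{if } z\in\mathbb D,\text{ then } |\arg z|<\pi/p,\text{ and either } |z|>1\text{ or } z=1 .
\end{equation}
The second is clear. For the first, the largest argument $\beta$ satisfies $\sin\beta=1/3$. Then $\beta<\pi/6$ and $\sin3\beta=23/27<\sqrt3/2$, so $\beta<\pi/9$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!35] (1,0) arc (0:90:1) -- (0,1.414) arc (90:0:1.414) -- cycle;
\foreach \a in {0,90,180,270}{\filldraw[fill=white] (\a:1.5) circle (0.5);}
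\draw (0,0) circle (1);
\draw[dashed] (0,0) circle (1.414);
\node at (1.72,0) {$\mathbb D$};
\end{tikzpicture}
\caption{The $z$-plane for $p=4$: the disks $\zeta^j\mathbb D$ and the circles $|z|=1$ and $|z|=\sqrt2$ (dashed). The drum $P$ of Section \ref{sec:drum} lies over the shaded region.}
\label{fig:disks}
\end{figure}

\begin{lem}\label{lem:pingpong}
Let $k\in K$ with $k\neq1$.
\begin{enumerate}[(i)]
\item $I_1$ exchanges $U$ and $\chc-V$. It preserves $\mathcal B$, acting there by $(z,w)\mapsto(\bar z,\,w/(3-2z))$, and it fixes each point of $V\cap X$.
\item $V\cap kV\subset X$.
\item $I_1k(V-X)\subset U$ and $I_1kV\subset U\cup X$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $I_1$ replaces $3-2z$ by its reciprocal, and the points of $V\cap X$ lie on its mirror $z=1$. This gives (i).

For (ii), note that $B^jV=\{z\in\zeta^j\mathbb D\}$ and $R_jV=\{w\in\zeta^j\mathbb D\}$. By \eqref{eq:disk} the $p$ disks $\zeta^j\mathbb D$ are disjoint, which settles the case $k=B^j$. A point of $V\cap R_jV$ has $|z|\geq1$, $|w|\geq1$ and $|z|^2+|w|^2\leq2$, so it is $(1,\zeta^j)$.

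Part (iii) follows from (i) and (ii), since $X$ is $K$-invariant.
\end{proof}

Let $F=(D\cap S^3)-X$ be the ideal boundary of $D$ with the parabolic points $X$ removed. It is $K$-invariant.

\begin{thm}\label{thm:domain}
With this notation:
\begin{enumerate}[(i)]
\item If $x\in F$ and $gx\in F$ with $g\in\Gamma$, then either $g\in K$, or $g=kI_1k'$ with $k,k'\in K$ and $k'x\in\mathcal B$.
\item $\Gamma$ is discrete and is the free product $K*\langle I_1\rangle$. In particular, each element has a well-defined parity as a word in $I_1,I_2,I_3$.
\item The discontinuity region is $\Omega=\Gamma F$.
\item The even subgroup $\Sigma$ acts freely on $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x\in D-X$, and consider a word
\[
g=k_nI_1k_{n-1}\cdots k_1I_1k_0,\qquad n\geq1,\quad k_i\in K,\quad k_1,\dots,k_{n-1}\neq1 .
\]
Every element of $\Gamma-K$ has this form. Since $k_0x\notin U\cup X$, Lemma \ref{lem:pingpong}(i) shows that $I_1k_0x$ lies in $V-X$, and lies in $U$ unless $k_0x\in\mathcal B$. Each further factor $I_1k_i$ maps $V-X$ into $U$, and $U\subset V-X$. Hence
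\[
gx\in k_nU,\quad\text{unless } n=1\text{ and } k_0x\in\mathcal B .
\]
This proves (i). Taking $x=o$, we see that every such word moves $o$ into $KU$, which misses a neighborhood of $o$. This proves (ii).

For (iii), observe that when $n\geq2$ the point $go$ lies in the compact set $\bigcup_{k\neq1}KI_1kV$. By Lemma \ref{lem:pingpong}(iii), this set misses $F$. Only finitely many words have $n\leq1$, so $F$ contains no limit point. Thus $\Gamma F\subset\Omega$.

Conversely, let $x\in\Omega$. Write $g\mathbf o=\lambda_g\cdot(go,1)$. Then $|\lambda_g|^2(2-|go|^2)=2$, so $|\lambda_g|\to\infty$ as $g$ leaves finite subsets of $\Gamma$. Also
\[
|\langle\mathbf x,g\mathbf o\rangle|\geq\tfrac12|\lambda_g|\,|x-go|^2,
\]
and $|x-go|$ is bounded away from zero because $x\notin\Lambda$. So some $g\in\Gamma$ minimizes $|\langle\mathbf x,g\mathbf o\rangle|$. Comparing $g$ with $gkI_1$ and using \eqref{eq:U}, we get $g^{-1}x\notin kU$ for all $k\in K$. Moreover $g^{-1}x\notin X$, since $X\subset\Lambda$. Hence $g^{-1}x\in F$.

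For (iv), it is enough to consider an even element $g$ fixing some $x\in F$. If $g\in K$, then $g$ is a power of $B$, and so $g=1$. Otherwise $g=kI_1k'$, where both $k'x$ and $I_1k'x=k^{-1}x$ lie in $\mathcal B$. Then $k'x\in V\cap k'kV$, so $k'k=1$ by Lemma \ref{lem:pingpong}(ii). This makes $g$ odd, a contradiction.
\end{proof}

\section{Topology of the ideal boundary of the Dirichlet domain}\label{sec:drum}

The torus $|z|=|w|=1$ divides $F$ into two halves. We take one sector of one half:
\[
P=\{(z,w)\in F:\ |w|\leq1,\ 0\leq\arg z\leq2\pi/p\}.
\]
Any point of $F$ can be moved into $P$ by applying $R_0$ if necessary and then a power of $B$. So $F=KP$ and $\Omega=\Gamma P$. Put $T=BI_1$.

\begin{prop}\label{prop:drum}
There are coordinates $(v,t)$ identifying $P$ with the drum $\mathcal P$, in which $T$ maps $E_0$ to $E_1$ and $R_j$ maps $Q_j$ to itself by
\begin{equation}\label{eq:pairings}
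T:(v,0)\longmapsto(\bar\zeta v,1),\qquad R_j:(\zeta^{j+s},t)\longmapsto(\zeta^{j+t},s).
\end{equation}
\end{prop}

\begin{proof}
Fix $w$ with $|w|\leq1$, and put $r=\sqrt{2-|w|^2}\in[1,\sqrt2]$. The circle $|z|=r$ meets $\mathbb D$ in an arc $|\arg z|\leq\alpha$, where $\cos\alpha=(r^2+2)/(3r)$. By \eqref{eq:disk} we have $\alpha<\pi/p$, and $\alpha=0$ exactly when $|w|=1$. No set $R_jU$ meets $\{|w|\leq1\}$. So, apart from the deleted points of $X$, the part of $P$ over $w$ is the arc
\[
|z|=r,\qquad \arg z=(1-t)\,\alpha+t\,(2\pi/p-\alpha),\qquad 0\leq t\leq1 .
\]
This defines $t$. The number $u=3-2re^{i\alpha}$ has modulus one and positive real part. Define $v=u^tw$, using the principal power. Since $|v|=|w|$ determines $r$, $\alpha$ and $u$ continuously, $(v,t)$ are coordinates.

Where $|v|=1$ we have $u=1$ and $(z,w)=(\zeta^t,v)$. So the deleted points are the vertices of $\mathcal P$. The formula for $R_j$ follows from $R_j(\zeta^t,\zeta^{j+s})=(\zeta^s,\zeta^{j+t})$.

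A point of $E_0$ has $z=re^{i\alpha}$ and $w=v$, and it lies in $\mathcal B$. By Lemma \ref{lem:pingpong}(i), its image under $T$ is $(\zeta\bar z,\,\bar\zeta w/u)$. This point has coordinates $(\bar\zeta v,1)$.
\end{proof}

We call $T|_{E_0}$, $T^{-1}|_{E_1}$ and the maps $R_j|_{Q_j}$ the \emph{side-pairings} of $P$. All of them are odd elements of $\Gamma$, and the inverse of a side-pairing is a side-pairing. They account for all identifications on $P$.

\begin{lem}\label{lem:pairings}
If $x\in P$ and $gx\in P$ with $g\in\Gamma$, then $g$ is a product of side-pairings, each applied to a point of the face on which it is defined.
\end{lem}

\begin{proof}
We may assume $g\neq1$, and we are free to replace $(x,g)$ by $(gx,g^{-1})$. By Theorem \ref{thm:domain}(i) there are three cases.

Suppose $g=R_j$. This map exchanges $|z|$ and $|w|$, while $|w|\leq1\leq|z|$ on $P$. So $|z|=|w|=1$ at $x$, and the condition on $\arg z$ at $gx$ gives $x\in Q_j$.

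Suppose $g$ is a power of $B$. Comparing $\arg z$ at $x$ and $gx$, we may assume that $g=B$ and that $\arg z=0$ at $x$. This forces $\alpha=0$, so $x=(1,\zeta^{j+s})\in Q_j$ for some $j$. Then $R_jx=(\zeta^s,\zeta^j)\in Q_{j-1}$, and $B=R_{j-1}R_j$ is the required product.

Finally, suppose $g=kI_1k'$ with $k'x\in\mathcal B$. The set $\mathcal B\cap F$ is the union of $E_0$, where $\arg z=\alpha$, and $I_1E_0$, where $\arg z=-\alpha$. So we may assume $k'x\in E_0$. Write $g=(kB^{-1})\,T\,k'$. The two outer factors belong to $K$ and each carries a point of $P$ to a point of $P$, so the first two cases apply to them.
\end{proof}

\section{The 3-manifold at infinity}\label{sec:manifold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:domain}, $\Gamma$ is discrete and $M=\Omega/\Sigma$ is a 3-manifold. Form a space $N$ from two copies $P_+$, $P_-$ of $P$ by gluing $x_\pm$ to $(\sigma x)_\mp$ whenever $\sigma$ is a side-pairing defined at $x$. Since side-pairings are odd, there is a continuous map
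\[
\Phi:N\longrightarrow M,\qquad \Phi(x_+)=\Sigma x,\qquad \Phi(x_-)=\Sigma I_2x .
\]
It is onto because $\Omega=\Gamma P=\Sigma(P\cup I_2P)$.

Suppose two points, represented by $x$ and $y$ in $P$, have the same image. Then $y=gx$, where $g$ is even if the points lie in the same copy and odd otherwise. By Lemma \ref{lem:pairings}, a sequence of side-pairings leads from $x$ to $y$, and its length has the parity of $g$. So the two points are equal in $N$, and $\Phi$ is a bijection.

Now use the coordinates $(v,t)$ on $P_+$ and $(v,1-t)$ on $P_-$. The side-pairings $T$, $T^{-1}$ and $R_j$ of \eqref{eq:pairings} become
\[
(v,0)_+\sim(\bar\zeta v,0)_-,\qquad (v,1)_+\sim(\zeta v,1)_-,\qquad (\zeta^{j+s},t)_+\sim(\zeta^{j+t},1-s)_- .
\]
These are the gluings \eqref{eq:gear}, so $N\cong S^3-C_p$ by Lemma \ref{lem:chain}. Thus $\Phi$ is a continuous bijection between 3-manifolds without boundary. By invariance of domain it is a homeomorphism.
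\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Take $p=4$ in Theorem \ref{thm:main}. This gives $M\cong S^3-8^4_1$, which has four ends.

The hyperbolicity of this manifold is classical \cite[Section 6.8]{Th}, and it can also be seen directly. Realize both drums as regular ideal cubes, so that the rotations \eqref{eq:gear} are isometries of faces. Each edge of $M$ comes from six edges of the cubes: there are eight for the two crossing arcs of a clasp, and two pairs merge when the bigon collapses. The dihedral angles are $\pi/3$, so the angle around each edge is $2\pi$. Horospheres placed symmetrically at the vertices match under the gluings, so the structure is complete.
\end{proof}

\section{The range of \texorpdfstring{$p$}{p}}\label{sec:range}

The inequality $\sin(\pi/p)>1/3$, which keeps the disks $\zeta^j\mathbb D$ apart, cannot be dropped. By Proposition \ref{prop:normal}, for every $p\geq3$ the element $I_1I_2I_3=I_1B$ preserves the complex line $w=0$ and acts there by
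\[
z\longmapsto\frac{4-3\zeta z}{3-2\zeta z}.
\]
This M\"obius map has $\operatorname{tr}^2/\det=36\sin^2(\pi/p)$, which is less than $4$ when $p\geq10$. In that case $I_1I_2I_3$ is elliptic. The corresponding word has infinite order in the abstract $(p,\infty,\infty)$ triangle group, so the representation cannot be both discrete and faithful. Theorem \ref{thm:main} therefore covers every discrete and faithful member of the family $\Delta_{p,\infty,\infty;\infty}$.

\end{document}
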